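\documentclass[10pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage{times}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\dv}{\delta_{\rm vol}}
\newcommand{\dBM}{d_{\rm BM}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{remarks}[lemma]{Remarks}

\title{Sharp stability of the Zhang projection inequality\\ for symmetric convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Among centrally symmetric convex bodies of given volume in $\R^n$, parallelotopes have the polar projection bodies of least volume. This symmetric form of Zhang's projection inequality was conjectured by Makai and Martini, and it has recently been proved by Li and Huang (2026). Geometric stability results have been available in the plane, by B\"or\"oczky, Makai, Meyer, Reisner (2013), and for the inequality without symmetry, by B\"or\"oczky (2005). Here we solve the stability problem for symmetric bodies in all dimensions. If $K$ is extremal up to a factor $e^\varepsilon$, then $K$ lies in a parallelotope $P$ with $\log (V(P)/V(K))\le c\,\varepsilon\log(e+n/\varepsilon)$. If $\varepsilon$ is below an absolute threshold, then the logarithmic factor on the right can be dropped, and the Banach--Mazur distance of $K$ from the cube is at most $1+c\,\varepsilon^{1/(n-1)}(1+n/\log(1/\varepsilon))^{1/2}$. All constants are absolute. Examples show that each of the three estimates is of optimal order, simultaneously in $\varepsilon$ and in $n$, in an explicit range of the parameters.
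\end{abstract}

\section{Introduction}

Projection bodies encode the sizes of all shadows of a convex body in a single zonoid. Let $K\subset\R^n$, $n\ge2$, be a convex body, that is, a compact convex set with interior points. We write $V(K)$ for its volume, $S(K)$ for its surface area, $S_K$ for its surface area measure on the unit sphere $\BS^{n-1}$, and $h_K$ for its support function. The projection body $\Pi K$ is the zonoid with
$$
h_{\Pi K}(x)=\frac12\int_{\BS^{n-1}}|\langle u,x\rangle|\,S_K(du),\qquad x\in\R^n .
$$
For a unit vector $x$, this is the $(n-1)$-volume of the orthogonal projection of $K$ to $x^\perp$. If $\Pi^\circ K$ denotes the polar of $\Pi K$, then $V(K)^{n-1}V(\Pi^\circ K)$ is an affine invariant of $K$. Background on these notions can be found in \cite{Gardner,Sch14}.

By the projection inequality of Petty \cite{Petty72}, this invariant is largest for ellipsoids, and Zhang \cite{Zhang} proved that it is smallest for simplices. For centrally symmetric bodies, the natural candidate for the minimum is the cube $W^n=[-1,1]^n$. This was suggested by Ball \cite{Ball91} and is known as a conjecture of Makai and Martini (see \cite{LH} for its history). It has recently been confirmed by Li and Huang. In the following, symmetric means symmetric with respect to the origin.

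\begin{theo}[Symmetric Zhang Inequality, \cite{LH}]\label{thmLH}
If $K$ is a symmetric convex body in $\R^n$, then
$$
\Delta(K):=\log\left(\frac{n!}{2^n}\,V(K)^{n-1}V(\Pi^\circ K)\right)\ge0,
$$
with equality if and only if $K$ is a parallelotope.
\end{theo}

The stability problem asks how close to a parallelotope $K$ has to be in terms of its deficit $\Delta(K)$. For Zhang's original inequality, the corresponding problem was treated by B\"or\"oczky \cite{Bor05}, and for Petty's inequality in \cite{Bor13}. If $n=2$, then Theorem~\ref{thmLH} is Mahler's inequality for the volume product, and a stability version is due to B\"or\"oczky, Makai, Meyer, Reisner \cite{BMMR}. In general dimensions, Li and Huang bound $\Delta(K)$ from below by an average over the angles between pairs of normals of $K$ (see Theorem~\ref{thmangle} below). To the best of our knowledge, no estimate for the distance of the body itself from a parallelotope has been published for $n\ge3$.

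We use two affine invariant distances. Letting $P$ run through the symmetric parallelotopes in $\R^n$, we define
$$
\dv(K)=\min\left\{\log\frac{V(P)}{V(K)}:\,K\subset P\right\},\qquad
\dBM(K)=\min\{d\ge1:\,P\subset K\subset dP\}.
$$
Thus $\dBM(K)$ is the Banach--Mazur distance of $K$ from the cube. If $P$ attains the first minimum, then $V(P\setminus K)\le\dv(K)V(P)$, so $\dv$ also controls the volume of the symmetric difference.

Our first result covers deficits of every size.

\begin{theo}\label{thmvol}
Let $\varepsilon>0$, and let $K$ be a symmetric convex body in $\R^n$ with $\Delta(K)\le\varepsilon$.
\begin{enumerate}
\item[{\rm (i)}] We have $\displaystyle\dv(K)\le 5\cdot10^4\,\varepsilon\log\left(e+\frac n\varepsilon\right)$.
\item[{\rm (ii)}] If $\varepsilon\le10^{-6}$, then $\dv(K)\le3\cdot10^5\,\varepsilon$.
\end{enumerate}
\end{theo}

Neither the hypothesis nor the conclusion of (ii) involves the dimension. The usual passage from volume to the Banach--Mazur distance would lead from (ii) to an error of order $\varepsilon^{1/n}$. The true exponent is larger.

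\begin{theo}\label{thmBM}
There is an absolute constant $c$ with the following property. If $0<\varepsilon\le10^{-12}$ and $K$ is a symmetric convex body in $\R^n$ with $\Delta(K)\le\varepsilon$, then
$$
\dBM(K)\le1+c\,\varepsilon^{\frac1{n-1}}\sqrt{1+\frac n{\log(1/\varepsilon)}}\,.
$$
\end{theo}

The next theorem provides the matching lower bounds.

\begin{theo}\label{thmopt}
There is an absolute constant $c'>0$ such that for every $n\ge2$, and in each of the following cases, some symmetric convex body $K$ in $\R^n$ satisfies $\Delta(K)\le\varepsilon$ and the stated inequality.
\begin{enumerate}
\item[{\rm (i)}] $1\le\varepsilon\le n$ and $\dv(K)\ge c'\varepsilon\log(e+n/\varepsilon)$.
\item[{\rm (ii)}] $0<\varepsilon\le1$ and $\dv(K)\ge\varepsilon/4$.
\item[{\rm (iii)}] $0<\varepsilon\le1/n$ and $\dBM(K)\ge1+c'\varepsilon^{\frac1{n-1}}\sqrt{1+n/\log(1/\varepsilon)}$.
\end{enumerate}
\end{theo}

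\begin{remarks}{\rm
\begin{enumerate}
\item[(a)] Theorems~\ref{thmvol} and \ref{thmopt} reveal a transition at deficits of constant size. For fixed $\varepsilon\le10^{-6}$, the supremum of $\dv(K)$ over the bodies with $\Delta(K)\le\varepsilon$ stays bounded as $n\to\infty$. For fixed $\varepsilon\ge1$, it grows like $\log n$. We do not locate the transition within $[10^{-6},1]$.
\item[(b)] For $\varepsilon\le e^{-n}$, the error term in Theorem~\ref{thmBM} is of order $\varepsilon^{1/(n-1)}$ with an absolute constant. For $\varepsilon>1/n$, Theorem~\ref{thmopt} (iii) only shows that Theorem~\ref{thmBM} is optimal up to a factor of order $\sqrt{\log n}$.
\item[(c)] Let $\partial(K)$ be the minimum of $S(AK)/V(AK)^{(n-1)/n}$ over $A\in{\rm GL}(n)$, and let
\begin{equation}\label{defD}
D(K)=n\log\frac{2n}{\partial(K)}
\end{equation}
be the deficit in Ball's reverse isoperimetric inequality \cite{Ball91}. Ball's volume estimate for subspaces of $L_1$ gives $\Delta(K)\le D(K)$ (compare \cite{GP}), and we show in \eqref{QD} that $D(K)\le20001\,\Delta(K)$. Hence the two deficits are equivalent, uniformly in $n$. In particular, Theorems~\ref{thmvol} and \ref{thmBM} also hold under the assumption $D(K)\le\varepsilon$. Stability estimates for $D(K)$, with weaker exponents and with constants depending on $n$, were obtained by B\"or\"oczky, Fodor, Hug \cite{BFH}.
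\item[(d)] The parallelotope in Theorem~\ref{thmvol} is found by choosing $n$ normals of $K$ at random, with a density proportional to their squared determinant. Averaging squared determinants against an isotropic measure is a classical way of finding small circumscribed parallelotopes (see Pe\l czy\'nski, Szarek \cite{PS}), and it was applied to projection bodies by Lutwak, Yang, Zhang \cite{LYZ01}. These arguments lose a factor $(n^n/n!)^{1/2}$, even if $K$ is a cube. Our main tool, Proposition~\ref{proplogdet}, bounds the loss in terms of pairs of normals only, and the bound vanishes for the cube.
\end{enumerate}
}
\end{remarks}

Section~\ref{secprep} contains the normalization of $K$ and the results that we take from \cite{LH}. Theorems~\ref{thmvol}, \ref{thmBM} and \ref{thmopt} are proved in Sections~\ref{secvol}, \ref{secBM} and \ref{secopt}, respectively.

\section{Projection bodies and isotropic measures}\label{secprep}

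We write $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ for the Euclidean norm, the $\ell_1$-norm and the maximum norm on $\R^n$, and $\|\cdot\|_{\rm HS}$ for the Hilbert--Schmidt norm of a matrix. For a symmetric convex body $K$, let
$$
\sigma=\frac{S_K}{V(K)},\qquad H_K(x)=\int|\langle u,x\rangle|\,\sigma(du),\qquad J(K)=\int_{\R^n}e^{-H_K(x)}\,dx .
$$
Integrals with respect to $\sigma$ always extend over $\BS^{n-1}$. The unit ball of the norm $H_K$ is $\frac12V(K)\,\Pi^\circ K$, and $J(K)$ is $n!$ times its volume. Therefore
\begin{equation}\label{DeltaJ}
\Delta(K)=\log J(K)-\log V(K).
\end{equation}

The quantities $\Delta$, $D$, $\dv$ and $\dBM$ are invariant under ${\rm GL}(n)$. In this section and the next, we choose a linear image of $K$ for which the minimum defining $\partial(K)$ is attained, and we scale it so that $S(K)=nV(K)$. By a theorem of Petty \cite{Petty61} (see also \cite{GP}), the measure $\sigma$ is then isotropic. Together with $\int h_K\,dS_K=nV(K)$, this gives
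\begin{equation}\label{iso}
\int u\otimes u\,\sigma(du)=I,\qquad \sigma(\BS^{n-1})=n,\qquad\int h_K\,d\sigma=n .
\end{equation}
Moreover, $\partial(K)=nV(K)^{1/n}$, so that \eqref{defD} becomes
\begin{equation}\label{DV}
D:=D(K)=\log\frac{2^n}{V(K)} .
\end{equation}
We will use the following consequence of isotropy and the Cauchy--Schwarz inequality:
\begin{equation}\label{bessel}
\left\|\int f(v)\,v\,\sigma(dv)\right\|^2\le\int f^2\,d\sigma\qquad\text{for }f\in L_2(\sigma).
\end{equation}
The deviation of $\sigma$ from a measure concentrated on $n$ orthogonal lines is measured by
$$
Q=\iint\langle u,v\rangle^2\left(1-\langle u,v\rangle^2\right)\sigma(du)\,\sigma(dv).
$$
Since $\iint\langle u,v\rangle^2\,\sigma(du)\,\sigma(dv)=n$, we have $0\le Q<n$.

The following estimate is inequality (1.3) of \cite{LH}. Its proof ends with an inequality in one variable, which is verified there by interval arithmetic. It is the only non-classical result that we use without proof.

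\begin{theo}[Li, Huang \cite{LH}]\label{thmangle}
If the symmetric convex body $K$ satisfies \eqref{iso}, then $Q\le10^4\,\Delta(K)$.
\end{theo}

We also need an upper bound for $D$. The next lemma is a coarse version of the transport estimate in \cite[Sections 3 and 4]{LH}, and we follow the argument given there.

\begin{lemma}\label{lemJ}
If $K$ satisfies \eqref{iso}, then $\log J(K)\ge n\log2-2Q$.
\end{lemma}

\begin{proof}
Let $X$ be a standard Gaussian variable with density $\varphi$, and let $k=2\varphi(0)$. Let $T$ be the odd increasing function for which $T(X)$ has the density $\frac12e^{-|t|}$, that is,
\begin{equation}\label{Tdef}
\varphi(t)=\tfrac12e^{-|T(t)|}\,T'(t).
\end{equation}
Then $\E|T(X)|=1$ and $\E T(X)^2=2$. For $t\ge0$, we have $T'(t)=m(t)$, where $m(t)=\varphi(t)/\PP(X>t)=\E(X\mid X>t)$. Since $m'(t)=m(t)(m(t)-t)=1-\Var(X\mid X>t)$ lies in $(0,1)$, it follows that
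\begin{equation}\label{Tprime}
k\le T'(t)\le k+|t|,\qquad t\in\R .
\end{equation}

Consider the map $F(x)=\int T(\langle v,x\rangle)\,v\,\sigma(dv)$. Its differential $dF(x)=\int T'(\langle v,x\rangle)\,v\otimes v\,\sigma(dv)$ is at least $kI$, hence $F$ is injective. The Ball--Barthe inequality (see \cite{Barthe,LYZ04}) states that $\log\det\int w(v)\,v\otimes v\,\sigma(dv)\ge\int\log w\,d\sigma$ for positive continuous $w$. Let $G$ be a standard Gaussian vector in $\R^n$. We substitute $F$ in the integral defining $J(K)$ and use Jensen's inequality, the Ball--Barthe inequality and \eqref{Tdef}. This yields
\begin{align}
\log J(K)&\ge\E\log\det dF(G)-n\,\E\log\varphi(X)-\E H_K(F(G))\nonumber\\
&\ge n\log2+n-\E H_K(F(G)).\label{Jlower}
\end{align}

Fix $u\in\BS^{n-1}$, and put $q(u)=\int\langle u,v\rangle^2(1-\langle u,v\rangle^2)\,\sigma(dv)$. We write $G=Xu+Y$ with a standard Gaussian vector $Y$ in $u^\perp$, and we set $w(x,y)=\langle u,F(xu+y)\rangle$ for $x\in\R$ and $y\in u^\perp$. Since $\partial_xw\ge k$, the function $x\mapsto|w(x,y)|-\sgn(x)w(x,y)$ vanishes on one of the two open half-lines, and it is at most $2(|w(0,y)|-k|x|)_+$ on the other. As $\varphi\le k/2$, we get
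\begin{equation}\label{split}
\E|w(X,Y)|\le\E\big(\sgn(X)\,w(X,Y)\big)+\tfrac12\,\E\,w(0,Y)^2 .
\end{equation}

The first term on the right equals $\int r\mu(r)\,\sigma(dv)$, where $r=|\langle u,v\rangle|$ and $\mu(r)=\E(\sgn(X)T(X_r))$ for a standard Gaussian pair $(X,X_r)$ with correlation $r$. Clearly $\mu(r)\le1$. The maximal correlation of such a pair is $r$ (expand in Hermite polynomials), so that also $\mu(r)\le\sqrt2\,r$. Using the second bound for $r^2\le\frac12$ and the first for $r^2\ge\frac12$, we find $\mu(r)\le r(2-r^2)$. Hence the first term is at most $1+q(u)$.

The function $w(0,\cdot)$ is odd. Since $\int\langle u,v\rangle v\,\sigma(dv)=u$, its gradient at $y$ is the projection to $u^\perp$ of
$$
\int\langle u,v\rangle\big(T'(\langle v,y\rangle)-k\big)\,v\,\sigma(dv).
$$
The Gaussian Poincar\'e inequality, \eqref{bessel} and \eqref{Tprime} now give
$$
\E\,w(0,Y)^2\le\int\langle u,v\rangle^2\,\E\langle v,Y\rangle^2\,\sigma(dv)=q(u).
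$$
Integrating \eqref{split} over $u$, we obtain $\E H_K(F(G))\le n+\frac32Q$. In view of \eqref{Jlower}, the lemma follows.
\end{proof}

By \eqref{DeltaJ}, \eqref{DV}, Lemma~\ref{lemJ} and Theorem~\ref{thmangle}, the assumption $\Delta(K)\le\varepsilon$ implies
\begin{equation}\label{QD}
Q\le10^4\,\varepsilon\qquad\text{and}\qquad D\le\varepsilon+2Q\le20001\,\varepsilon .
\end{equation}

Finally, $D$ controls the deviation of $h_K$ from $1$ on the support of $\sigma$.

\begin{lemma}\label{lemh}
If $K$ satisfies \eqref{iso}, then
$$
0\le\int(h_K-1-\log h_K)\,d\sigma=-\int\log h_K\,d\sigma\le D .
$$
\end{lemma}

\begin{proof}
Only the last inequality needs a proof, for which we use the argument of Ball \cite{Ball91}. By Carath\'eodory's theorem, there are finitely many $v_j\in\BS^{n-1}$ and $c_j>0$ with $\sum_jc_j\,v_j\otimes v_j=I$ and $\sum_jc_j\log h_K(v_j)=\int\log h_K\,d\sigma$. The geometric Brascamp--Lieb inequality asserts that $\int_{\R^n}\prod_jf_j(\langle v_j,x\rangle)^{c_j}\,dx\le\prod_j(\int_\R f_j)^{c_j}$ for non-negative integrable functions $f_j$. Taking for $f_j$ the indicator function of $[-h_K(v_j),h_K(v_j)]$, we get $\log V(K)\le n\log2+\int\log h_K\,d\sigma$. By \eqref{DV}, this is the assertion.
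\end{proof}

\section{Proof of Theorem~\ref{thmvol}}\label{secvol}

For $u_1,\ldots,u_j\in\BS^{n-1}$, let $[u_1,\ldots,u_j]$ be the $j$-volume of the parallelotope spanned by these vectors, with the value $1$ for $j=0$. For a linear subspace $L$, isotropy gives $\int{\rm dist}(u,L)^2\,\sigma(du)=n-\dim L$. Hence, for $0\le j<n$,
\begin{equation}\label{step}
\int[u_1,\ldots,u_j,u]^2\,\sigma(du)=(n-j)\,[u_1,\ldots,u_j]^2,
\end{equation}
and by induction
\begin{equation}\label{moments}
\int[u_1,\ldots,u_j]^2\,d\sigma^{\otimes j}=\frac{n!}{(n-j)!},\qquad j=0,\ldots,n .
\end{equation}
We may therefore consider random unit vectors $U_1,\ldots,U_n$ whose joint distribution has the density $\frac1{n!}[u_1,\ldots,u_n]^2$ with respect to $\sigma^{\otimes n}$. This is the determinantal process with the kernel $\langle u,v\rangle$ (see \cite{HKPV}). The vectors are exchangeable and almost surely linearly independent. Let $\Gamma=(\langle U_i,U_j\rangle)_{i,j=1}^n$ be their Gram matrix, so that $\det\Gamma=[U_1,\ldots,U_n]^2$ and ${\rm tr}\,\Gamma=n$.

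The random parallelotope
$$
P=\{x\in\R^n:\,|\langle U_i,x\rangle|\le h_K(U_i)\text{ for }i=1,\ldots,n\}
$$
contains $K$ and has the volume $2^n(\det\Gamma)^{-1/2}\prod_ih_K(U_i)$. By \eqref{DV}, almost surely
\begin{equation}\label{basic}
\dv(K)\le D+\sum_{i=1}^n\log h_K(U_i)-\frac12\log\det\Gamma .
\end{equation}

We begin with three moment computations. The first is a standard property of determinantal processes. The second identifies $Q$ as the mean square distance of $\Gamma$ from the identity, and the third controls the small eigenvalues of $\Gamma$.

\begin{lemma}\label{lemmom}
Let $f$ be a continuous function on $\BS^{n-1}$, and let $t>0$.
\begin{enumerate}
\item[{\rm (a)}] The sum $\sum_if(U_i)$ has the mean $\int f\,d\sigma$, and its variance is at most $\int f^2\,d\sigma$.
\item[{\rm (b)}] $\E\,\|\Gamma-I\|_{\rm HS}^2=Q$.
\item[{\rm (c)}] $\E\det(I+t\,\Gamma^{-1})\le e^{2n\sqrt t}$.
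\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{step}, the distribution of $U_1$ is $\sigma/n$, and $(U_1,U_2)$ has the density $(1-\langle u,v\rangle^2)/(n(n-1))$ with respect to $\sigma\otimes\sigma$. This gives the mean in (a), as well as
$$
\E\Big(\sum_{i=1}^nf(U_i)\Big)^2=\int f^2\,d\sigma+\Big(\int f\,d\sigma\Big)^2-\Big\|\int f(u)\,u\otimes u\,\sigma(du)\Big\|_{\rm HS}^2 ,
$$
which proves (a). Since $\|\Gamma-I\|_{\rm HS}^2=\sum_{i\ne j}\langle U_i,U_j\rangle^2$, it also gives (b).

For (c), we write $\det(I+t\Gamma^{-1})=\det(\Gamma+tI)/\det\Gamma$. The denominator cancels against the density of $(U_1,\ldots,U_n)$. The coefficient of $t^j$ in the numerator is the sum of the $\binom nj$ principal minors of $\Gamma$ of order $n-j$. These are non-negative, so we may extend the integration to linearly dependent $n$-tuples. Using \eqref{moments} and $\sigma(\BS^{n-1})=n$, we obtain
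\begin{align*}
\E\det(I+t\Gamma^{-1})&\le\frac1{n!}\sum_{j=0}^nt^j\binom nj n^j\int[u_1,\ldots,u_{n-j}]^2\,d\sigma^{\otimes(n-j)}\\
&=\sum_{j=0}^n\binom nj\frac{(nt)^j}{j!}\le\sum_{j=0}^\infty\left(\frac{(n\sqrt t)^j}{j!}\right)^2\le e^{2n\sqrt t}.\qedhere
\end{align*}
\end{proof}

We will repeatedly use that the function
\begin{equation}\label{gdef}
g(x)=\frac{x-\log(1+x)}{x^2}=\int_0^1\frac{s}{1+sx}\,ds
\end{equation}
is decreasing on $(-1,\infty)$, with $g(-\frac12)<1$ and $g(1)>\frac14$.

\begin{prop}\label{proplogdet}
For every isotropic measure $\sigma$ on $\BS^{n-1}$,
$$
-\frac12\,\E\log\det\Gamma\le Q\log\frac{en}Q ,
$$
where the right side is read as $0$ if $Q=0$.
\end{prop}

\begin{proof}
If $Q=0$, then $\Gamma=I$ almost surely by Lemma~\ref{lemmom} (b). Let $Q>0$ and $t\in(0,1)$. We split
\begin{equation}\label{regular}
-\log\det\Gamma=\log\det(I+t\Gamma^{-1})-\log\det(\Gamma+tI).
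\end{equation}
By Jensen's inequality and Lemma~\ref{lemmom} (c), the mean of the first term on the right is at most $2n\sqrt t$.

For the second term, let $\lambda_1,\ldots,\lambda_n$ be the eigenvalues of $\Gamma$, and let $x_i=(1-t)(\lambda_i-1)$. Then $\sum_ix_i=0$, $x_i\ge t-1$ and $\lambda_i+t\ge1+x_i$. The monotonicity of $g$ implies
\begin{align*}
-\log\det(\Gamma+tI)&\le\sum_{i=1}^n\big(x_i-\log(1+x_i)\big)\le g(t-1)\,(1-t)^2\sum_{i=1}^n(\lambda_i-1)^2\\
&=(t-1-\log t)\,\|\Gamma-I\|_{\rm HS}^2\le\|\Gamma-I\|_{\rm HS}^2\,\log\frac1t .
\end{align*}
Now \eqref{regular} and Lemma~\ref{lemmom} (b) give $-\E\log\det\Gamma\le2n\sqrt t+Q\log(1/t)$. The choice $t=(Q/n)^2$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmvol} (i)]
We take expectations in \eqref{basic}. By Lemma~\ref{lemmom} (a) and Lemma~\ref{lemh}, the mean of $\sum_i\log h_K(U_i)$ is not positive. Hence Proposition~\ref{proplogdet} yields
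$$
\dv(K)\le D+Q\log\frac{en}Q\le D+Q+Q\log\left(1+\frac nQ\right).
$$
The function $x\mapsto x\log(1+n/x)$ is increasing on $[0,\infty)$. Therefore, by \eqref{QD},
$$
\dv(K)\le30001\,\varepsilon+10^4\,\varepsilon\log\left(1+\frac n\varepsilon\right)\le5\cdot10^4\,\varepsilon\log\left(e+\frac n\varepsilon\right),
$$
as required.
\end{proof}

The logarithm in this bound is caused by nearly dependent $n$-tuples. If $Q$ is small, these are rare, and we can discard them. We then have to show that this does not increase the mean of $\sum_i\log h_K(U_i)$ too much.

\begin{proof}[Proof of Theorem~\ref{thmvol} (ii)]
Since $\varepsilon\le10^{-6}$, we have $Q\le\frac18$ and $D\le\frac1{16}$ by \eqref{QD}. Let $\mathcal A$ be the event that $\|\Gamma-I\|_{\rm HS}\le\frac12$. Lemma~\ref{lemmom} (b) and Markov's inequality show that
\begin{equation}\label{bad}
\PP(\mathcal A^c)\le4Q\le\tfrac12 .
\end{equation}
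On $\mathcal A$, all eigenvalues $\lambda_i$ of $\Gamma$ are at least $\frac12$. Hence $-\log\det\Gamma=\sum_i(\lambda_i-1-\log\lambda_i)\le\|\Gamma-I\|_{\rm HS}^2$ on $\mathcal A$ by \eqref{gdef}, and thus
\begin{equation}\label{gooddet}
\E\left(-\tfrac12\log\det\Gamma\cdot\mathbf 1_{\mathcal A}\right)\le Q .
\end{equation}

Next we put $f=\min\{h_K-1,1\}=h_K-1-(h_K-2)_+$ and
$$
Z=\sum_{i=1}^n(h_K(U_i)-1),\qquad Z_0=\sum_{i=1}^nf(U_i).
$$
Then $Z\ge Z_0$ and $Z\ge\sum_i\log h_K(U_i)$, and $\E Z=0$ by \eqref{iso}. The function $\psi(h)=h-1-\log h$ satisfies $\psi(h)\ge\frac14(h-1)^2$ for $0<h\le2$ by \eqref{gdef}. By convexity, it satisfies $\psi(h)\ge\frac14(h-1)$ for $h\ge2$. So both $f^2$ and $(h_K-2)_+$ are bounded by $4\psi(h_K)$. From Lemma~\ref{lemmom} (a) and Lemma~\ref{lemh} we deduce that
$$
|\E Z_0|=\int(h_K-2)_+\,d\sigma\le4D,\qquad\Var Z_0\le4D,
$$
and hence $\E Z_0^2\le4D+16D^2\le5D$. Together with \eqref{bad}, this gives
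\begin{equation}\label{goodh}
\E(Z\,\mathbf 1_{\mathcal A})=-\E(Z\,\mathbf 1_{\mathcal A^c})\le-\E(Z_0\,\mathbf 1_{\mathcal A^c})\le\sqrt{5D\cdot4Q}\le3D+2Q .
\end{equation}
We multiply \eqref{basic} by $\mathbf 1_{\mathcal A}$, take expectations and divide by $\PP(\mathcal A)\ge\frac12$. By \eqref{gooddet}, \eqref{goodh} and \eqref{QD},
$$
\dv(K)\le D+2(3D+3Q)\le7\varepsilon+20\,Q\le3\cdot10^5\,\varepsilon,
$$
which proves the theorem.
\end{proof}

\section{Stability with respect to the Banach--Mazur distance}\label{secBM}

The proof of Theorem~\ref{thmBM} rests on two lemmas about a symmetric convex body $K\subset W^n$. We set
$$
\lambda(K)=\max\{\lambda>0:\,\lambda W^n\subset K\}=\min\{h_K(a):\,\|a\|_1=1\}.
$$
The first lemma bounds $1-\lambda(K)$ by the loss of surface area. Using surface area in place of volume is what produces the exponent $1/(n-1)$.

\begin{lemma}\label{lemcap}
If $K\subset W^n$ is a symmetric convex body and $t=1-\lambda(K)$, then
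$$
S(W^n)-S(K)\ge\frac18\left(\frac t2\right)^{n-1}.
$$
\end{lemma}

\begin{proof}
We may assume that $t>0$. Choose $a$ with $\|a\|_1=1$ and $h_K(a)=1-t$. After reflecting and permuting coordinates, we have $a_1\ge\cdots\ge a_n\ge0$. In the coordinates $y_i=1-x_i$, the cube becomes $[0,2]^n$, and $\langle a,y\rangle\ge t$ on $K$. Let $b_i=a_i+\frac1n$. Then $K$ is contained in
$$
L=\{y\in[0,2]^n:\,\langle b,y\rangle\ge t\},
$$
and hence $S(K)\le S(L)$. Moreover, $\|b\|_1=2$ and $\|b\|^2\le\|b\|_1\|b\|_\infty\le3$.

Consider the cap $C=\{y\in[0,2]^n:\langle b,y\rangle\le t\}$. Let $A$, $A_i^-$ and $A_i^+$ be the $(n-1)$-volumes of its intersections with the hyperplanes $\langle b,y\rangle=t$, $y_i=0$ and $y_i=2$, respectively. The outer unit normals of a polytope, weighted by the areas of the facets, sum to zero. Therefore $Ab_i/\|b\|=A_i^--A_i^+\le A_i^-$, and summation over $i$ gives $A\le\frac{\sqrt3}2\sum_iA_i^-$. It follows that
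$$
S(W^n)-S(L)=\sum_{i=1}^n(A_i^-+A_i^+)-A\ge\Big(1-\frac{\sqrt3}2\Big)\sum_{i=1}^nA_i^-\ge\frac18\,A_1^- .
$$
Since $nb_i\ge1$ and $t<1$, the cap $C$ contains the box $\{0\}\times\prod_{i=2}^n[0,t/(nb_i)]$. As $b_1$ is the largest coordinate of $b$, the arithmetic mean of $nb_2,\ldots,nb_n$ is at most $2$. So is their geometric mean, and thus $A_1^-\ge(t/2)^{n-1}$.
\end{proof}

The second lemma keeps $\lambda(K)$ away from zero when the loss of volume is not exponentially small. The decomposition into blocks in its proof is the one used by Montgomery-Smith \cite{MS} for Rademacher sums.

\begin{lemma}\label{lemtail}
Let $K\subset W^n$ be a symmetric convex body, and let $p\in\{1,\ldots,n\}$. If $V(K)>(1-e^{-3p})\,2^n$, then $\lambda(K)\ge\frac15\sqrt{p/n}$.
\end{lemma}

\begin{proof}
Let $\|a\|_1=1$, and let $\xi$ be uniformly distributed in $W^n$. We partition $\{1,\ldots,n\}$ into sets $I_1,\ldots,I_p$ with at most $2n/p$ elements each. The variables $\eta_j=\sum_{i\in I_j}a_i\xi_i$ are independent and symmetric. Their standard deviations $s_j$ satisfy
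$$
s_j\ge\sqrt{\frac p{6n}}\,\sum_{i\in I_j}|a_i|\qquad\text{and}\qquad\E\,\eta_j^4\le3s_j^4 .
$$
By the Paley--Zygmund inequality and symmetry, $\PP(\eta_j\ge s_j/2)\ge\frac3{32}>e^{-3}$. Hence the event $\langle a,\xi\rangle\ge\frac12\sqrt{p/(6n)}$ has probability at least $e^{-3p}$. By assumption, it meets the event $\xi\in K$, and therefore $h_K(a)\ge\frac15\sqrt{p/n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmBM}]
Let $\delta=\dv(K)$. After a linear transformation, $K\subset W^n$ and $V(K)=e^{-\delta}2^n$. By Theorem~\ref{thmvol} (ii) and \eqref{QD}, the invariants $\delta$ and $D=D(K)$ satisfy $\delta\le3\cdot10^5\varepsilon$ and $D\le20001\,\varepsilon$. We write $\lambda=\lambda(K)$ and $t=1-\lambda$.

From \eqref{defD} we get
$$
S(K)\ge\partial(K)\,V(K)^{\frac{n-1}n}\ge n2^ne^{-\frac Dn-\delta}\ge S(W^n)-2^n(D+n\delta).
$$
Lemma~\ref{lemcap} now yields $(t/4)^{n-1}\le16(D+n\delta)\le10^7n\varepsilon$. Since $n\le2^{n-1}$, it follows that
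\begin{equation}\label{tbound}
t\le8\,(10^7\varepsilon)^{\frac1{n-1}} .
\end{equation}

Next let $\ell=\log(1/\varepsilon)$ and $p=\min\{n,\lfloor\ell/6\rfloor\}$. As $\varepsilon\le10^{-12}$, we have $p\ge\min\{n,\ell/12\}\ge1$ and
$$
1-2^{-n}V(K)\le\delta<\sqrt\varepsilon\le e^{-3p}.
$$
Hence Lemma~\ref{lemtail} applies and gives
\begin{equation}\label{lambdabound}
\frac1\lambda\le5\sqrt{\frac np}\le18\sqrt{1+\frac n\ell}\,.
\end{equation}
Finally, $\dBM(K)\le1/\lambda=1+t/\lambda$, so the theorem follows from \eqref{tbound} and \eqref{lambdabound}.
\end{proof}

\section{Optimality of the estimates}\label{secopt}

For the proof of Theorem~\ref{thmopt}, we first record how $\dv$ and $\Delta$ can be evaluated in the examples.

\begin{lemma}\label{lemex}
Let $K\subset\R^n$ and $L\subset\R^m$ be symmetric convex bodies.
\begin{enumerate}
\item[{\rm (a)}] If $M(K)$ is the maximum of $|\det(y_1,\ldots,y_n)|$ over the extreme points $y_1,\ldots,y_n$ of $K^\circ$, then $\dv(K)=\log\big(2^n/(M(K)V(K))\big)$.
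\item[{\rm (b)}] We have $\Delta(K\times L)=\Delta(K)+\Delta(L)$ and $\dv(K\times L)=\dv(K)+\dv(L)$. Here one-dimensional factors are allowed, and for them both quantities are zero.
\item[{\rm (c)}] Let $K\subset W^n$ and $\beta\in[0,\frac12]$. If $K$ covers at least the fraction $1-\beta$ of each facet of $W^n$, then $\Delta(K)\le2n\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The parallelotope $\{x:|\langle y_i,x\rangle|\le1\text{ for all }i\}$ has the volume $2^n/|\det(y_1,\ldots,y_n)|$, and it contains $K$ if and only if $y_1,\ldots,y_n\in K^\circ$. Since $|\det|$ is convex in each argument, (a) follows.

The extreme points of $(K\times L)^\circ$ are those of $K^\circ\times\{o\}$ and of $\{o\}\times L^\circ$, hence $M(K\times L)=M(K)M(L)$. Moreover, $H_{K\times L}(x,y)=H_K(x)+H_L(y)$. Thus (b) is a consequence of (a) and \eqref{DeltaJ}.

In (c), the normals $\pm e_1,\ldots,\pm e_n$ alone give $H_K(x)\ge(1-\beta)\,2^n\|x\|_1/V(K)$. Therefore
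$$
\frac{J(K)}{V(K)}\le\left(\frac{V(K)}{2^n}\right)^{n-1}(1-\beta)^{-n}\le e^{2n\beta},
$$
and we conclude by \eqref{DeltaJ}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmopt} (i)]
For $m\ge2$, let
$$
C_m=\{x\in W^m:\,|x_1+\cdots+x_m|\le1\},
$$
a linear image of the central section of $W^{m+1}$ orthogonal to a main diagonal. The linear symmetries of $C_m$ permute its $m+1$ pairs of facets transitively. Hence the cones over the facets have equal volumes, which means that
$$
H_{C_m}(x)=\frac m{m+1}\big(\|x\|_1+|x_1+\cdots+x_m|\big).
$$
Let $f_1$ be the density of a sum of $m+1$ independent variables with the density $\frac12e^{-|t|}$, and let $f_2$ be the density of a sum of $m+1$ independent uniform variables in $[-1,1]$. Then
$$
J(C_m)=\Big(1+\frac1m\Big)^m2^{m+1}f_1(0),\qquad V(C_m)=2^{m+1}f_2(0).
$$
An even log-concave density $f$ on $\R$ with variance $s^2$ satisfies $1/\sqrt{12}\le s\,f(0)\le1/\sqrt2$ (see Hensley \cite{Hensley}). Here the variances are $2(m+1)$ and $(m+1)/3$, so that
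$$
2f_1(0)\le\frac1{\sqrt{m+1}}\le2f_2(0)\le\sqrt{\frac6{m+1}} .
$$
By \eqref{DeltaJ}, we get $\Delta(C_m)\le1$. Fixing $x_3,\ldots,x_m$ and integrating over $x_1,x_2$, we also see that $V(C_m)\le\frac34\,2^m$. The extreme points of $C_m^\circ$ are $\pm e_1,\ldots,\pm e_m$ and $\pm(1,\ldots,1)$, hence $M(C_m)=1$. Lemma~\ref{lemex} (a) now gives
$$
\dv(C_m)\ge\max\left\{\log\frac43,\ \frac12\log\frac{m+1}6\right\}\ge c_1\log(e+m+1)
$$
with an absolute constant $c_1>0$.

Given $\varepsilon\in[1,n]$, let $r=\min\{\lfloor\varepsilon\rfloor,\lfloor n/2\rfloor\}$ and $m=\lfloor n/r\rfloor$. Then $\varepsilon/3\le r\le\varepsilon$, $m\ge2$ and $m+1\ge n/\varepsilon$. Let $K$ be the product of $r$ copies of $C_m$ and a cube of dimension $n-rm$. By Lemma~\ref{lemex} (b), we have $\Delta(K)\le\varepsilon$ and $\dv(K)\ge\frac13c_1\varepsilon\log(e+n/\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmopt} (ii)]
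Let $t=\varepsilon/2\le\frac12$, and consider the hexagon
$$
L=\{x\in\R^2:\,|x_1|\le1,\ t|x_1|+|x_2|\le1\}.
$$
The vertices of $L^\circ$ are $\pm(1,0)$ and $(\pm t,\pm1)$. Thus $V(L)=4-2t$, $V(L^\circ)=2+2t$ and $M(L)=1$. In the plane, $\Pi L$ is a rotated copy of $2L$. Hence
$$
\Delta(L)=\log\frac{V(L)V(L^\circ)}8\le\log(1+t)\le\varepsilon,\qquad\dv(L)=-\log\Big(1-\frac t2\Big)\ge\frac\varepsilon4 .
$$
By Lemma~\ref{lemex} (b), we can take $K=L\times W^{n-2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmopt} (iii)]
Let $\ell=\log(1/\varepsilon)\ge\log2$. We construct two bodies $K\subset W^n$ with $\Delta(K)\le\varepsilon$. In both cases, we choose a matrix $A$ with $AW^n\subset K\subset\dBM(K)\,AW^n$ and use that
\begin{equation}\label{dvol}
\dBM(K)^n\,|\det A|\ge2^{-n}V(K).
\end{equation}

\noindent{\bf First body.} Let $t=\frac1{30}\,\varepsilon^{1/(n-1)}$ and $K=\{x\in W^n:\|x\|_1\le n(1-t)\}$. The part of $W^n$ outside $K$ has relative volume at most $(nt)^n/n!\le(et)^2\le t/4$. The part of a facet of $W^n$ outside $K$ has relative area at most
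$$
\frac{(nt)^{n-1}}{(n-1)!}\le e^nt^{n-1}\le(e^2t)^{n-1}\le\frac12 .
$$
Since $2n\le4^{n-1}$ and $4e^2<30$, Lemma~\ref{lemex} (c) shows that $\Delta(K)\le\varepsilon$.

Let $r_1,\ldots,r_n$ be the rows of $A$, and let $\xi$ be a uniformly distributed vertex of $W^n$. Since $A\xi\in K$, we have $|\langle r_i,\xi\rangle|\le1$, and hence
$$
\sum_{i=1}^n\|r_i\|^2=\E\sum_{i=1}^n\langle r_i,\xi\rangle^2\le\E\,\|A\xi\|_1\le n(1-t).
$$
Hadamard's inequality and the inequality of arithmetic and geometric means give $|\det A|\le(1-t)^{n/2}$. By \eqref{dvol},
\begin{equation}\label{first}
\dBM(K)\ge\Big(1-\frac t4\Big)\Big(1+\frac t2\Big)\ge1+\frac t5=1+\frac1{150}\,\varepsilon^{\frac1{n-1}} .
\end{equation}

\noindent{\bf Second body.} By Kashin's theorem \cite{Kashin} (see also \cite[Lecture 4]{Ball97}), there is an absolute constant $\gamma\in(0,1]$ such that, for every $n$, some orthogonal matrix $O$ satisfies
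$$
\|x\|_1+\|Ox\|_1\ge\gamma\sqrt n\,\|x\|\qquad\text{for all }x\in\R^n .
$$
Let $s=1+\sqrt{2\log(4n^2/\varepsilon)}$ and $K=\{x\in W^n:\|Ox\|_\infty\le s\}$. Let $\xi$ be uniformly distributed in $W^n$ or in one of its facets. By Hoeffding's inequality, each coordinate of $O\xi$ exceeds $s$ in absolute value with probability at most $2e^{-(s-1)^2/2}=\varepsilon/(2n^2)$. Hence $V(K)\ge2^{n-1}$, and Lemma~\ref{lemex} (c) with $\beta=\varepsilon/(2n)$ gives $\Delta(K)\le\varepsilon$. Moreover, $\varepsilon\le1/n\le\frac12$ implies $4n^2/\varepsilon\le\varepsilon^{-5}$, so that $1+s\le2+\sqrt{10\,\ell}\le6\sqrt\ell$.

Let $v_1,\ldots,v_n$ be the columns of $A$. From $AW^n\subset W^n$ and $OAW^n\subset sW^n$ we obtain $\sum_j\|v_j\|_1\le n$ and $\sum_j\|Ov_j\|_1\le sn$. Therefore
$$
|\det A|^{\frac1n}\le\frac1n\sum_{j=1}^n\|v_j\|\le\frac{1+s}{\gamma\sqrt n},
$$
and \eqref{dvol} yields
\begin{equation}\label{second}
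\dBM(K)\ge\frac\gamma{12}\sqrt{\frac n\ell}\,.
\end{equation}

If the right side of \eqref{second} is less than $2$, then $\sqrt{1+n/\ell}\le25/\gamma$, and the first body has the required property by \eqref{first}. Otherwise $n/\ell\ge1$, and the second body satisfies
$$
\dBM(K)-1\ge\frac\gamma{24}\sqrt{\frac n\ell}\ge\frac\gamma{48}\,\varepsilon^{\frac1{n-1}}\sqrt{1+\frac n\ell}\,.
$$
This completes the proof of Theorem~\ref{thmopt}.
\end{proof}

\end{document}
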